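# Dolbeault cohomology of line bundles on solvmanifolds: Kasuya's formula beyond Oeljeklaus–Toma manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasuya proved that on an $n$-dimensional Oeljeklaus–Toma manifold the numbers $h^{p,q}(X,L)$, summed over a family of flat line bundles, add up to $\binom np\binom nq$. We compute these groups on every solvmanifold with a left-invariant complex structure satisfying a density condition. The nilradical may be non-abelian, the action on it non-semisimple, and the Mostow fibration non-holomorphic. The sum is at most $\binom np\binom nq$, and we determine exactly when equality holds. We show that the density condition is automatic in large classes. Without it the sum can be infinite, and even the ordinary Hodge numbers can be unbounded on a fixed solvmanifold.

## 1. Introduction

### Known results

Let $X=(U\ltimes\mathcal O_K)\backslash(\mathbb H^s\times\mathbb C^t)$ be an Oeljeklaus–Toma (OT) manifold, and let $n=s+t$. Kasuya [K3] computed $H^{p,q}(X,L)$ for the flat line bundles given by characters of $U$. He obtained the Hodge symmetry formula
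$$\sum_L\dim H^{p,q}(X,L)=\binom np\binom nq .\tag{1}$$
For the more general quotients of $\mathbb R^s\ltimes(\mathbb R^s\oplus\mathbb C^t)$ in [K3, §3] he proved the inequality $\ge$. His proof of equality uses the work of Otiman and Toma [OT] on Cousin groups.

To my knowledge, the strongest related results are the following.

- Every line bundle on an OT manifold is flat (Angella–Parton–Vuletescu [APV]). The untwisted double complex was determined by Angella–Dubickas–Otiman–Stelzig [ADOS].
- Ornea and Stanciu [OS] computed the ordinary Dolbeault cohomology of Endo–Pajitnov manifolds, again using Cousin groups.
- Kasuya [K1, K2] and Console–Fino–Kasuya [CFK] found finite-dimensional models for classes of solvmanifolds that fibre holomorphically over a complex torus with nilmanifold fibres.
- Hasegawa, Sillari and Tomassini [HST] proved that invariant forms compute the Dolbeault cohomology of every complex nilmanifold. Their proof uses a polynomial uniformization by $\mathbb C^n$.

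### Setting

Let $G$ be a simply connected solvable Lie group with a lattice $\Gamma$ and a left-invariant complex structure $J$. Put $X=\Gamma\backslash G$ and $n=\dim_{\mathbb C}X$.

Fix an *admissible* subgroup $N$. This means that $N$ is closed, connected and nilpotent, contains $[G,G]$, and has $\Gamma_N=\Gamma\cap N$ as a lattice. The nilradical is admissible by Mostow's theorem [R, Ch. III]. The group $\Lambda=\Gamma/\Gamma_N$ is a lattice in the vector group $G/N$. Set
$$\mathfrak q=\mathfrak g^{0,1},\qquad \mathfrak w=\mathfrak q\cap\mathfrak n_{\mathbb C},\qquad \mathfrak h=\mathfrak n\cap J\mathfrak n .$$
Then $[\mathfrak q,\mathfrak q]\subset\mathfrak w$ and $\mathfrak h_{\mathbb C}=\mathfrak w\oplus\bar{\mathfrak w}$.

Let $N=N_1\supset N_2\supset\cdots$ be the lower central series, and put $\mathfrak z_j=\mathfrak n_j/\mathfrak n_{j+1}$. By Malcev's theory [R, Ch. II], $\Gamma\cap N_j$ maps onto a lattice $\Delta_j\subset\mathfrak z_j$. Let $\mathfrak m_j\subset\mathfrak z_j$ be the largest $\operatorname{Ad}G$-invariant subspace of the image of $\mathfrak n_j\cap\mathfrak h$. The density condition is:

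> **(D)** For every $j$, the image of $\mathfrak m_j$ in the torus $\mathfrak z_j/\Delta_j$ is dense.

For OT manifolds it says that $\mathbb C^t$ is dense in $(\mathbb R^s\times\mathbb C^t)/\mathcal O_K$.

We identify $\theta\in(\mathfrak g/\mathfrak n)^*_{\mathbb C}$ both with a closed invariant 1-form and with a homomorphism $G\to\mathbb C$. The *roots* on a subquotient of $\mathfrak g$ are the weights of $\mathfrak g$ on its complexification. They are forms of this kind. A root has type $(1,0)$ if it vanishes on $\mathfrak q$. In particular, the zero root has type $(1,0)$. Put
$$B=(\mathfrak q/\mathfrak w)^*,\qquad \Xi=\{\,i\eta|_{\mathfrak q}:\ \eta\in(\mathfrak g/\mathfrak n)^*,\ \eta(\Gamma)\subset2\pi\mathbb Z\,\}\subset B .$$
A real form $\eta$ is determined by $\eta|_{\mathfrak q}$. Each $\beta\in B$ defines a one-dimensional $\mathfrak q$-module $\mathbb C_\beta$.

A finite-dimensional $\mathfrak q$-module $V$ defines a holomorphic structure $\mathcal V$ on the bundle $X\times V$. Its Dolbeault complex is the Chevalley–Eilenberg complex $C^*(\mathfrak q,C^\infty(X)\otimes V)$. For example, $V=\bigwedge^p(\mathfrak g_{\mathbb C}/\mathfrak q)^*$ gives $\Omega^p_X$.

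For a character $\rho:\Gamma\to\mathbb C^*$, let $L_\rho$ be the flat line bundle whose sections satisfy $f(\gamma g)=\rho(\gamma)f(g)$. Let $\mathcal L\subset\operatorname{Pic}X$ consist of the classes of those $L_\rho$ for which $\rho(\Gamma_N)$ is finite. Define
$$\mathbf h^{p,q}=\sum_{L\in\mathcal L}\dim H^{p,q}(X,L).$$

### New results

**Theorem A.** *Assume (D). Let $V$ be a finite-dimensional $\mathfrak q$-module on which $\mathfrak w$ acts by nilpotent operators.*

1. *There is an isomorphism $H^*(X,\mathcal V)\cong\bigoplus_{\chi\in\Xi}H^*(\mathfrak q,V\otimes\mathbb C_\chi)$.*
2. *If $\rho(\Gamma_N)$ is finite and nontrivial, then $H^*(X,\mathcal V\otimes L_\rho)=0$.*

**Theorem B.** *Assume (D). Then $\bigoplus_{L\in\mathcal L}H^{*,*}(X,L)$ is the cohomology of an explicit complex $\bigwedge W_1\otimes\bigwedge W_2$ with $\dim W_1=\dim W_2=n$. The complex is constructed from $(\mathfrak g,\mathfrak n,J)$ alone. In particular,*
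$$\mathbf h^{p,q}\le\binom np\binom nq .$$
*Equality holds for all $p,q$ if and only if both of the following hold:*

- *$\mathfrak g_{\mathbb C}/\mathfrak q$ is a direct sum of one-dimensional $\mathfrak q$-modules;*
- *$\mathfrak q$ is a semidirect product of two abelian Lie algebras with diagonalizable action.*

**Theorem C.** *Condition (D) holds in each of the following cases.*

1. *$J\mathfrak n=\mathfrak n$.*
2. *There is an ideal $\mathfrak m\subset\mathfrak h$ of $\mathfrak g$, possibly zero, such that no root on $\mathfrak n/\mathfrak m$ has type $(1,0)$, and either*
   - *(a) $\mathfrak n/\mathfrak m$ is abelian, or*
   - *(b) $\mathfrak g/\mathfrak m=\mathfrak a\ltimes(\mathfrak n/\mathfrak m)$ with $\mathfrak a$ acting semisimply.*
3. *$N$ is abelian and there is no nonzero closed invariant $(1,0)$-form.*
4. *$\mathfrak g$ has an abelian ideal of codimension one, $J$ is arbitrary, and $N$ is suitably chosen.*

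For instance, let $G=\mathbb R^k\ltimes N$, with $\mathbb R^k$ acting diagonalizably with nonzero real weights. Then case 2 applies to every $J$, whatever the nilpotency class of $N$.

**Corollary D.** *Let $N$ be abelian.*

1. *If $G$ acts on $\mathfrak n$ diagonalizably with nonzero real roots, then $\mathbf h^{p,q}=\binom np\binom nq$ for every left-invariant $J$.*
2. *Suppose there is no nonzero closed invariant $(1,0)$-form. Then $\mathfrak w$ is an ideal of $\mathfrak g_{\mathbb C}$, and for every character $\rho$ of $\Lambda$,*
$$H^{p,q}(X,L_\rho)\cong\bigoplus_{a+b=q}H^a\Big(\Lambda,\ \textstyle\bigwedge^p(\mathfrak n_{\mathbb C}/\mathfrak w)^*\otimes\bigwedge^b\mathfrak w^*\otimes\mathbb C_\rho\Big).\tag{2}$$
*Moreover, $\mathbf h^{p,q}=\binom np\binom nq$ for all $p,q$ if and only if $G$ acts semisimply on $\mathfrak n$.*
3. *Formula (1) holds for all the solvmanifolds of [K3, §3]. On OT manifolds it holds with the sum taken over all of $\operatorname{Pic}X$.*
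4. *Every Endo–Pajitnov manifold satisfies $\mathbf h^{p,q}=\mathbf h^{q,p}$. It satisfies (1) for all $p,q$ exactly when its defining matrix is diagonalizable.*

The next theorem shows that in Theorem C(2) one must exclude both the zero root and the nonzero roots of type $(1,0)$.

**Theorem E.**

1. *There is a completely solvable solvmanifold of real dimension 8 with left-invariant complex structures $J_m$, $m\ge1$, such that $h^{1,0}(X,J_m)\ge2m$.*
2. *There is an example with $n=4$, $N$ abelian, semisimple action and no zero root on $\mathfrak n$, for which $\mathbf h^{0,3}=\infty$.*

The case $J\mathfrak n=\mathfrak n$ overlaps with [K1, K2, CFK, HST]. Taking $N=G$ gives a different proof of the theorem of [HST], which we do not use. The main advance is the case $J\mathfrak n\ne\mathfrak n$, where the results above cover only the OT and Endo–Pajitnov families. I do not claim that (D) is necessary.

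Fourier expansion along tori is used in [OT, APV], and the weight-zero model of §3 follows Kasuya [K2, K3]. Using Cartan's formula to prove vanishing of Lie algebra cohomology is classical. The key step here is to invert the vector field $Z+iJZ$ on a Fourier mode by integrating along the unipotent flow of $JZ$.

## 2. Nonzero Fourier modes are acyclic

Assume (D) and fix $j$. Give $\mathfrak z_j$ a Euclidean norm, and put
$$\Delta^\vee=\{\xi\in\mathfrak z_j^*:\xi(\Delta_j)\subset2\pi\mathbb Z\},\qquad \delta(\xi)=\|\xi|_{\mathfrak m_j}\| .$$
Condition (D) says that $\delta(\xi)>0$ for $\xi\in\Delta^\vee\setminus\{0\}$. The group $G$ acts on $\mathfrak z_j$ through the abelian group $G/N$, and $\Gamma$ preserves $\Delta^\vee$. Fix a $\Gamma$-orbit $O\subset\Delta^\vee\setminus\{0\}$.

**Lemma 1.** *There are constants $C,e$ such that $\delta(\xi)^{-1}\le C|\xi|^e$ for all $\xi\in O$.*

*Proof.* Let $E$ be the real span of $O$, and fix $\xi_0\in O$. Choose a basis $\gamma_i\xi_0$ of $E$. Since $\gamma\gamma_i\xi_0=\gamma_i\gamma\xi_0$, we have $\|\gamma|_E\|\le C|\gamma\xi_0|$.

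The group $\Gamma$ preserves the lattice $E\cap\Delta^\vee$ of $E$, so $\det\gamma|_E=\pm1$. Cramer's rule gives $\|\gamma^{-1}|_E\|\le C|\gamma\xi_0|^{\dim E-1}$.

The seminorm $\delta$ on $E$ has a $\Gamma$-invariant kernel. Therefore
$$0<\delta(\xi_0)\le C\,\|\gamma^{-1}|_E\|\,\delta(\gamma\xi_0).$$
The last two inequalities prove the lemma. ∎

The torus $\mathfrak z_j/\Delta_j$ acts by left translations on $Y=\Gamma_NN_{j+1}\backslash G$, because $N_j/N_{j+1}$ is central in $N/N_{j+1}$. A smooth function on $Y$ therefore has an expansion $f=\sum_{\xi\in\Delta^\vee}f_\xi$ with
$$f_\xi(\exp(Z)g)=e^{i\xi(Z)}f_\xi(g)\qquad(Z\in\mathfrak n_j).$$
The maps $f\mapsto f_\xi$ commute with left-invariant vector fields. The left-invariant field $Z\in\mathfrak n_j$ acts by
$$(Zf_\xi)(g)=i\,\xi(\operatorname{Ad}_gZ)\,f_\xi(g).\tag{3}$$

Left translation by $\gamma\in\Gamma$ changes the frequency $\xi$ to $\xi\circ\operatorname{Ad}_\gamma$. Hence $P_Of=\sum_{\xi\in O}f_\xi$ is $\Gamma$-invariant whenever $f$ is. Let $F_O\subset C^\infty(X)$ be the $\mathfrak g$-module of $N_{j+1}$-invariant functions with all frequencies in $O$.

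**Proposition 2.** *For $V$ as in Theorem A, we have $H^*(\mathfrak q,F_O\otimes V)=0$.*

*Proof.* By the Hochschild–Serre spectral sequence of the ideal $\mathfrak w\subset\mathfrak q$, it suffices to prove that $H^*(\mathfrak w,F_O\otimes V)=0$. Let $d$ be the differential of this complex. It commutes with multiplication by functions on $G/N$.

*Step 1: localization.* Call a closed ball $K\subset G/N$ with centre $a_0$ *small* if
$$\|\operatorname{Ad}_a\operatorname{Ad}_{a_0}^{-1}-1\|\le\tfrac12\quad\text{on }\mathfrak z_j,\ \text{for all }a\in K.$$
Choose finitely many smooth functions on $G/N$, each supported in a small ball, whose $\Lambda$-translates sum to 1. Multiply a given cocycle by each of them.

It now suffices to solve $d\psi=\varphi$ on $Y$, where $\varphi$ is a cocycle supported over a small ball $K$ with frequencies in $O$, and $\psi$ must have the same two properties. Indeed, the locally finite sum of the $\Lambda$-translates of these solutions is a primitive on $X$.

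Let $M_\xi$ be the space of smooth functions on $Y$ of frequency $\xi$ supported over $K$. Let $\|f\|_r$ be the supremum of the derivatives of $f$ of order at most $r$, taken along a fixed basis of $\mathfrak g$. The part of $Y$ over $K$ is compact. Integration by parts on the torus thus gives
$$\|\varphi_\xi\|_r\le C_{r,l}\,|\xi|^{-l}\quad\text{for all }r,l.\tag{4}$$
Each $\varphi_\xi$ is a cocycle in $C^*(\mathfrak w,M_\xi\otimes V)$. All constants below are independent of $\xi\in O$.

*Step 2: an invertible element of $\mathfrak w$.* Write $\delta=\delta(\xi)$, and choose a unit vector $v\in\mathfrak m_j$ with $\xi(v)=\delta$. Using a fixed linear section $\mathfrak m_j\to\mathfrak n_j\cap\mathfrak h$, lift $\operatorname{Ad}_{a_0}^{-1}v$ to a vector $Z$. These vectors $Z$ are bounded independently of $\xi$.

The real function $c(g)=\xi(\operatorname{Ad}_gZ)$ factors through $G/N$. Since $\mathfrak m_j$ is invariant and $K$ is small, over $K$ we have $c\ge\delta/2$, and the derivatives of $c$ of order at most $r$ are bounded by $C_r\delta$.

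Since $JZ\in\mathfrak n$, the vector $u=Z+iJZ$ lies in $\mathfrak w$. By (3), it acts on $M_\xi$ as $i(c+JZ)$. Define
$$(Rf)(g)=\int_0^\infty e^{-tc(g)}\,f\big(g\exp(-tJZ)\big)\,dt .$$
The integrand vanishes unless $g$ lies over $K$.

The vector $JZ$ belongs to a nilpotent ideal, so $\operatorname{ad}JZ$ is nilpotent on $\mathfrak g$. Hence right translation by $\exp(-tJZ)$ multiplies $\|\cdot\|_r$ by at most $C_r(1+t)^{2nr}$. The derivatives of $e^{-tc}$ of order at most $r$ are bounded over $K$ by $C_r(1+t\delta)^re^{-t\delta/2}$. Integrating in $t$, we find that $R$ maps $M_\xi$ to itself and satisfies
$$\|Rf\|_r\le C_r(1+\delta^{-1})^{2nr+1}\|f\|_r .\tag{5}$$

Applying $c+JZ$ to the integrand gives minus its $t$-derivative, so $(c+JZ)Rf=f$. Also $R$ commutes with $c$ and with $JZ$. Thus $u$ is invertible on $M_\xi$, with inverse $-iR$.

*Step 3: the primitive.* On
$$C^*(\mathfrak w,M_\xi\otimes V)=M_\xi\otimes\big(\textstyle\bigwedge\mathfrak w^*\otimes V\big),$$
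Cartan's formula reads
$$\Theta:=d\iota_u+\iota_ud=u\otimes1+1\otimes S .$$
Here $S$ is the action of $u$ on $\bigwedge\mathfrak w^*\otimes V$. It is nilpotent and bounded independently of $\xi$. So $\Theta$ is invertible, and its inverse is the finite sum
$$\Theta^{-1}=\sum_{l\ge0}(-1)^l\,u^{-l-1}\otimes S^l .$$
This inverse commutes with $d$, because $\Theta$ does. Consequently $\psi_\xi=\iota_u\Theta^{-1}\varphi_\xi$ satisfies $d\psi_\xi=\varphi_\xi$. In degree zero this says that $\varphi_\xi=0$.

By (5) and Lemma 1, there are exponents $e_r$ with
$$\|\psi_\xi\|_r\le C_r|\xi|^{e_r}\|\varphi_\xi\|_r .$$
By (4), the series $\psi=\sum_{\xi\in O}\psi_\xi$ converges with all derivatives. It is the required primitive. ∎

The constants depend on the orbit $O$. Hodge theory will make uniformity in $O$ unnecessary.

## 3. Proofs of Theorems A and B

**Proof of Theorem A(1).** Choose an invariant Hermitian metric on $X$ and a Hermitian product on $V$. Since $G$ is unimodular, the formal adjoint of $u\in\mathfrak g_{\mathbb C}$ is $-\bar u$. The Dolbeault Laplacian of $\mathcal V$ is therefore a matrix of left-invariant differential operators.

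Let $\alpha$ be harmonic, and suppose that its coefficients are $N_{j+1}$-invariant. This is automatic for large $j$. For every nonzero orbit $O$, the form $P_O\alpha$ is harmonic. It is exact by Proposition 2, so it vanishes. Hence the coefficients of $\alpha$ are $N_j$-invariant. By descending induction, they are functions on the torus $T=\Lambda\backslash(G/N)$.

Expand $\alpha=\sum_\eta e^{i\eta}\alpha_\eta$ on $T$, with $\alpha_\eta\in\bigwedge\mathfrak q^*\otimes V$. Each term is harmonic. Only finitely many are nonzero, since the harmonic space is finite-dimensional.

The subspace $e^{i\eta}\bigwedge\mathfrak q^*\otimes V$ is stable under $\bar\partial$ and $\bar\partial^*$. As a complex it is $C^*(\mathfrak q,V\otimes\mathbb C_\chi)$ with $\chi=i\eta|_{\mathfrak q}$. Its harmonic elements represent its cohomology, which proves (1). ∎

**Proof of Theorem A(2).** The finitely generated abelian group $\rho(\Gamma)$ has a torsion-free subgroup of finite index. Let $\Gamma'\subset\Gamma$ be its preimage. Then $\rho$ is trivial on $\Gamma'\cap N$, so $\rho|_{\Gamma'}=e^\theta$ for some $\theta\in(\mathfrak g/\mathfrak n)^*_{\mathbb C}$. Condition (D) also holds for $\Gamma'$.

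Consider forms on $\Gamma'\backslash G$ with values in the bundle defined by $V\otimes\mathbb C_{\theta|\mathfrak q}$. The finite group $\Gamma/\Gamma'$ acts on them by left translations, commuting with the Laplacian. Multiplication by $e^{-\theta}$ identifies the Dolbeault complex of $\mathcal V\otimes L_\rho$ with the summand transforming by the character $\rho e^{-\theta}$.

All harmonic forms have $N$-invariant coefficients, whereas this character is nontrivial on $\Gamma_N$. The summand thus contains no nonzero harmonic form. ∎

**Proof of Theorem B.** Let $E_\beta$ be the line bundle defined by $\mathbb C_\beta$. Every $\beta\in B$ is the restriction of some $\theta\in(\mathfrak g/\mathfrak n)^*_{\mathbb C}$, and then $E_\beta\cong L_{e^\theta}$. Every character of $\Lambda$ has the form $e^\theta$. By Theorem A(2), only the bundles $E_\beta$ contribute to $\mathbf h^{p,q}$.

We have $E_\beta\cong E_{\beta'}$ if and only if $\beta-\beta'\in\Xi$. One direction is multiplication by $e^{i\eta}$. The other is Theorem A(1) in degree zero, applied to $E_{\beta-\beta'}$. Therefore
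$$\bigoplus_{L\in\mathcal L}H^{p,q}(X,L)\cong\bigoplus_{\beta\in B}H^q\big(\mathfrak q,\textstyle\bigwedge^p(\mathfrak g_{\mathbb C}/\mathfrak q)^*\otimes\mathbb C_\beta\big).$$
The right side is the cohomology of the differential bigraded algebra
$$\mathcal K=\bigoplus_{\beta\in B}\textstyle\bigwedge(\mathfrak g_{\mathbb C}/\mathfrak q)^*\otimes\bigwedge\mathfrak q^*\otimes\mathbb C_\beta ,$$
where the generators $1_\beta\in\mathbb C_\beta$ multiply by $1_\beta1_{\beta'}=1_{\beta+\beta'}$.

Choose a Cartan subalgebra $\mathfrak c\subset\mathfrak q$. Since $\mathfrak q=\mathfrak c+[\mathfrak q,\mathfrak q]$, restriction embeds $B$ in $\mathfrak c^*$. The weights of $\mathfrak c$ on $\mathfrak g_{\mathbb C}$ are restrictions of roots, so they lie in $B$.

Choose bases $x_a$ of $(\mathfrak g_{\mathbb C}/\mathfrak q)^*$ and $y_a$ of $\mathfrak q^*$ consisting of generalized weight vectors, with weights $-\alpha_a$ and $-\beta_a$. Define
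$$W_1=\langle x_a\otimes1_{\alpha_a}\rangle_{a=1}^n,\qquad W_2=\langle y_a\otimes1_{\beta_a}\rangle_{a=1}^n .$$
The generalized weight-zero part of $\mathcal K$ is exactly $\bigwedge W_1\otimes\bigwedge W_2$. On every other generalized weight space some element of $\mathfrak c$ acts invertibly, so that space is acyclic by Cartan's formula. This gives the model and the inequality.

Equality holds in all bidegrees exactly when $\bar\partial$ vanishes on $W_1$ and $W_2$.

Vanishing on $W_1$ means that $u\cdot x_a=-\alpha_a(u)x_a$ for all $u\in\mathfrak q$ and all $a$. This is the first condition of the theorem.

Vanishing on $W_2$ means that
$$y_a([u,v])=\beta_a(u)y_a(v)-\beta_a(v)y_a(u)\qquad(u,v\in\mathfrak q).\tag{6}$$
Write $\mathfrak q=\mathfrak c\oplus\mathfrak r$, where $\mathfrak r\subset[\mathfrak q,\mathfrak q]$ is the sum of the nonzero generalized weight spaces. Equation (6) says precisely that $\mathfrak c$ and $\mathfrak r$ are abelian and that $\mathfrak c$ acts diagonally on $\mathfrak r$.

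Conversely, suppose $\mathfrak q$ is a semidirect product as in the theorem. Move the zero weight space of the ideal into the acting factor. That factor becomes a Cartan subalgebra, and (6) holds for it. ∎

## 4. Proof of Theorem C

Case 1 is immediate, since $\mathfrak m_j=\mathfrak z_j$.

### Case 2: reduction to a statement about roots

Suppose (D) fails at level $j$. Let $E\neq0$ be the real span of those $\xi\in\Delta^\vee$ that vanish on $\mathfrak m_j$. The group $\Gamma$ preserves a lattice in $E$, so it acts there with determinant $\pm1$.

Intersect $E_{\mathbb C}$ with a $G$-invariant complete flag in $(\mathfrak z_j/\mathfrak m_j)^*_{\mathbb C}$. This yields a nonempty list of roots $\lambda_i$ on $\mathfrak z_j/\mathfrak m_j$ such that $\sum\operatorname{Re}\lambda_i$ vanishes on $\Gamma$. Since $\Lambda$ spans $G/N$, we obtain
$$\sum_i(\lambda_i+\bar\lambda_i)=0.\tag{7}$$
The $\bar\lambda_i$ are also roots on $\mathfrak z_j/\mathfrak m_j$.

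Put $\mathfrak g'=(\mathfrak g/(\mathfrak m+\mathfrak n_{j+1}))_{\mathbb C}$. Let $\mathfrak n',\mathfrak z',\mathfrak q_1,\mathfrak q_2$ be the images of $\mathfrak n_{\mathbb C},(\mathfrak n_j)_{\mathbb C},\mathfrak q,\bar{\mathfrak q}$. Then $\mathfrak g'=\mathfrak q_1+\mathfrak q_2$, and the ideal $\mathfrak z'$ is central in $\mathfrak n'$. The algebras $\mathfrak w_i=\mathfrak q_i\cap\mathfrak n'$ are the images of $\mathfrak w$ and $\bar{\mathfrak w}$. So $\mathfrak h'=\mathfrak w_1+\mathfrak w_2$ is the image of $\mathfrak h_{\mathbb C}$.

Let $\mathfrak z_0$ be the largest ideal of $\mathfrak g'$ contained in $\mathfrak z'\cap\mathfrak h'$. Since $\mathfrak m\subset\mathfrak h$, the preimage of $\mathfrak z_0$ in $(\mathfrak z_j)_{\mathbb C}$ lies in the image of $(\mathfrak n_j\cap\mathfrak h)_{\mathbb C}$. This preimage is invariant, so it lies in $(\mathfrak m_j)_{\mathbb C}$. Every root in (7) is thus a root on $\mathfrak z'/\mathfrak z_0$. The following claim gives a contradiction.

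**Claim.** *No nonempty sum of roots on $\mathfrak z'/\mathfrak z_0$, with repetitions allowed, is zero.*

By hypothesis and complex conjugation, no root on $\mathfrak n'$ vanishes on $\mathfrak q_1$ or on $\mathfrak q_2$. Choose $h_i\in\mathfrak q_i$ with $\operatorname{ad}h_i$ invertible on $\mathfrak n'$. The generalized kernel $\mathfrak a_i$ of $\operatorname{ad}h_i$ is a subalgebra complementary to $\mathfrak n'$. It is therefore an abelian Cartan subalgebra of $\mathfrak g'$. The Fitting decomposition of $\mathfrak q_i$ under $\operatorname{ad}h_i$ is
$$\mathfrak q_i=(\mathfrak q_i\cap\mathfrak a_i)\oplus\mathfrak w_i .\tag{8}$$
Any two Cartan subalgebras of the solvable algebra $\mathfrak g'$ are conjugate by $e^{\operatorname{ad}v}$ for some $v\in[\mathfrak g',\mathfrak g']\subset\mathfrak n'$ [Bo, Ch. VII, §3].

### Proof of the Claim in case 2(a)

Here $\mathfrak n'$ is abelian, so $\mathfrak a_2=\{x+[v,x]:x\in\mathfrak a_1\}$ for some $v\in\mathfrak n'$. Put
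$$\mathfrak b=\{x\in\mathfrak a_1\cap\mathfrak q_1:\ x+[v,x]\in\mathfrak q_2\}.$$
This abelian algebra preserves both $\mathfrak w_1$ and $\mathfrak w_2$, so it acts on $P=\mathfrak n'/\mathfrak h'$.

Write an element of $\mathfrak n'$ as $y_1-y_2$ with $y_i\in\mathfrak q_i$, and apply (8). This gives $\mathfrak n'=\mathfrak h'+[\mathfrak b,v]$. Thus $P=\mathfrak b\cdot v_0$, where $v_0$ is the class of $v$.

In particular, some $a\in\mathfrak b$ satisfies $a\cdot v_0=v_0$. By commutativity, $a$ acts as the identity on $P$. Hence $(\operatorname{ad}a-1)\mathfrak z'\subset\mathfrak z'\cap\mathfrak h'$. The left side is an ideal, because $\mathfrak g'$ acts on $\mathfrak z'$ by commuting operators. It therefore lies in $\mathfrak z_0$.

So every root on $\mathfrak z'/\mathfrak z_0$ takes the value 1 at $a$, which proves the Claim.

### Proof of the Claim in case 2(b)

The image of $\mathfrak a_{\mathbb C}$ is a Cartan subalgebra of $\mathfrak g'$. By conjugacy, both $\mathfrak a_i$ act semisimply.

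*Step 1: Jordan decomposition.* Every $y\in\mathfrak q_i$ can be written as
$$y=s+\nu,\qquad \operatorname{ad}s\text{ semisimple},\quad \nu\in\mathfrak w_i,\quad[s,\nu]=0.\tag{9}$$
To see this, write $y=b+u$ according to (8). Suppose that $u$ commutes with $b$ modulo the $r$-th term of the lower central series of $\mathfrak w_i$; this is true for $r=1$. Since $\operatorname{ad}b$ is semisimple, we have $u=u_0+[b,x]$, where $u_0\in\mathfrak w_i$ commutes with $b$ and $x$ lies in that $r$-th term. Then $e^{\operatorname{ad}x}y\equiv b+u_0$ modulo the next term. Iterating and conjugating back gives (9).

*Step 2: one root.* Let $\lambda$ be a root on $\mathfrak z'/\mathfrak z_0$. By semisimplicity it has a root vector $Z\in\mathfrak z'\setminus\mathfrak z_0$. The line $\mathbb CZ$ is an ideal, so $Z\notin\mathfrak h'$. Write $Z=y_1-y_2$ with $y_i\in\mathfrak q_i$. We show that $\lambda(y_1)\ne0$.

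Suppose $\lambda(y_1)=0$, and write $y_i=s_i+\nu_i$ as in (9). Then $[s_2,Z]=0$. The two expressions
$$y_1=s_1+\nu_1=s_2+(\nu_2+Z)$$
both give the Jordan decomposition of $\operatorname{ad}y_1$. Hence $\nu_1-\nu_2-Z$ is central in $\mathfrak g'$. It lies in $\mathfrak n'$, where $\operatorname{ad}h_1$ is invertible, so it is zero. This gives $Z\in\mathfrak h'$, a contradiction.

*Step 3: two roots.* Let $\lambda'$ be any root on $\mathfrak z'/\mathfrak z_0$, with root vector $Z'=y_1'-y_2'\notin\mathfrak h'$ and $y_i'\in\mathfrak q_i$. Then
$$\lambda'(y_1)Z'-\lambda(y_1')Z=[y_1,y_1']-[y_2,y_2']\in\mathfrak h'.$$
If $Z$ and $Z'$ are independent modulo $\mathfrak h'$, this gives $\lambda'(y_1)=0$. Otherwise, rescale so that $Z'\equiv Z$ modulo $\mathfrak h'$. We may then choose $y_i'\in y_i+\mathfrak w_i$, and the relation gives $\lambda'(y_1)=\lambda(y_1)$.

Thus $\lambda'(y_1)/\lambda(y_1)\in\{0,1\}$ for every $\lambda'$. No sum of roots that contains $\lambda$ can vanish at $y_1$. This proves the Claim, and with it case 2.

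### Case 3

The hypothesis says that $\mathfrak q+[\mathfrak g,\mathfrak g]_{\mathbb C}=\mathfrak g_{\mathbb C}$. In particular $\mathfrak q+\mathfrak n_{\mathbb C}=\mathfrak g_{\mathbb C}$. Since $\mathfrak n$ is abelian, $\mathfrak w$ is an ideal of $\mathfrak g_{\mathbb C}$.

Write $\mathfrak n_{\mathbb C}=\mathfrak n^0\oplus\mathfrak n^1$, where $\mathfrak n^0$ is the generalized zero weight space of $\mathfrak g/\mathfrak n$ and $\mathfrak n^1$ is the sum of the others. The algebra $\mathfrak g_{\mathbb C}/\mathfrak n^1$ is nilpotent, and $\mathfrak q$ maps onto its abelianization. So $\mathfrak q$ maps onto the whole algebra, and $\mathfrak w+\mathfrak n^1=\mathfrak n_{\mathbb C}$.

As $\mathfrak w$ is an ideal, it follows that $\mathfrak n^0\subset\mathfrak w$. By conjugation, $\mathfrak n^0\subset\mathfrak w\cap\bar{\mathfrak w}=0$. The roots on $\mathfrak n$ are thus nonzero closed forms, so none has type $(1,0)$. Case 2(a) applies with $\mathfrak m=0$.

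### Case 4

If $G$ is nilpotent, take $N=G$. Otherwise the nilradical $N$ is abelian of codimension one. Then $\mathfrak q+\mathfrak n_{\mathbb C}=\mathfrak g_{\mathbb C}$, so $\mathfrak w$ and $\mathfrak h$ are ideals, and $\mathfrak h$ is a hyperplane in $\mathfrak n$.

If $\mathfrak h$ is dense in $\mathfrak n/\Delta_1$, then (D) holds. If not, $\mathfrak h$ is rational and $\Gamma$ acts on $\mathfrak n/\mathfrak h$ by $\pm1$. The real root on $\mathfrak n/\mathfrak h$ then vanishes, so $[\mathfrak g,\mathfrak g]\subset\mathfrak h$. Thus $\exp\mathfrak h$ is admissible, and case 1 applies to it. ∎

## 5. Proof of Corollary D

In parts (1) and (2), no root on $\mathfrak n$ has type $(1,0)$, and $\mathfrak w$ is an ideal of $\mathfrak g_{\mathbb C}$. For (2) this was shown in Case 3 above. For (1), a real form is determined by its restriction to $\mathfrak q$. The weight spaces of $\mathfrak q$ in $\mathfrak n_{\mathbb C}$ are therefore the root spaces, and the $\mathfrak q$-submodule $\mathfrak w$ is an ideal.

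So (D) holds in both parts. As in (8), there is an abelian complement $\mathfrak a_1$ to $\mathfrak n_{\mathbb C}$ such that, with $\mathfrak c=\mathfrak q\cap\mathfrak a_1$,
$$\mathfrak q=\mathfrak c\ltimes\mathfrak w,\qquad\mathfrak g_{\mathbb C}/\mathfrak q=\mathfrak a_1/\mathfrak c\oplus\mathfrak n_{\mathbb C}/\mathfrak w .$$
The abelian ideal $\mathfrak w$ acts trivially on $\mathfrak g_{\mathbb C}/\mathfrak q$. If $G$ acts semisimply on $\mathfrak n$, both conditions in Theorem B hold. This proves (1) and one implication in (2).

In (2) we have $\mathfrak c=\mathfrak a_1\cong(\mathfrak g/\mathfrak n)_{\mathbb C}$. If equality holds, Theorem B shows that $\mathfrak n_{\mathbb C}/\mathfrak w$ is a semisimple $\mathfrak g/\mathfrak n$-module. Then so is $\mathfrak n_{\mathbb C}$, which embeds in $\mathfrak n_{\mathbb C}/\mathfrak w\oplus\mathfrak n_{\mathbb C}/\bar{\mathfrak w}$.

To prove formula (2), write $\rho=e^\theta$ and $M_{p,b}=\bigwedge^p(\mathfrak n_{\mathbb C}/\mathfrak w)^*\otimes\bigwedge^b\mathfrak w^*$. The cochain complex of $\mathfrak c\ltimes\mathfrak w$ splits according to the degree in $\mathfrak w^*$. Theorem A therefore gives
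$$H^{p,q}(X,L_\rho)\cong\bigoplus_{a+b=q}\ \bigoplus_{\chi\in\Xi}H^a(\mathfrak c,M_{p,b}\otimes\mathbb C_{\theta+\chi}).$$
By Fourier expansion of harmonic forms on $T$, the inner sum is the de Rham cohomology of $T$ with coefficients in $M_{p,b}\otimes\mathbb C_\rho$. This is $H^a(\Lambda,M_{p,b}\otimes\mathbb C_\rho)$. Note also that $\theta\mapsto\theta|_{\mathfrak q}$ is injective here, so distinct characters of $\Lambda$ give distinct holomorphic bundles.

For (3), consider the groups of [K3, §3]. Their closed invariant 1-forms are spanned by the coordinate forms $dx_1,\dots,dx_s$ of the acting factor, whose $(0,1)$-parts are independent. The action is semisimple, so part (2) gives the equality. By Theorem A(2), only characters of $\Lambda$ contribute.

On an OT manifold every holomorphic line bundle is flat [APV]. Every character of $\Gamma$ is trivial on the finite-index subgroup $(u-1)\mathcal O_K\subset\mathcal O_K$, where $1\ne u\in U$. Hence $\mathcal L=\operatorname{Pic}X$.

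For (4), an Endo–Pajitnov manifold is a quotient of $\mathbb R\ltimes(\mathbb R\oplus\mathbb C^{n-1})\cong\mathbb H\times\mathbb C^{n-1}$; see [OS, §§2, 4]. The generator of $\Lambda=\mathbb Z$ acts on $\mathbb R$ by a positive number $\alpha\ne1$, and complex linearly on $\mathbb C^{n-1}$ with non-real eigenvalues. The closed invariant 1-forms are multiples of a single real form, so part (2) applies and gives the diagonalizability criterion. Also $\mathfrak n_{\mathbb C}/\mathfrak w\cong\mathbb C_\alpha\oplus\bar{\mathfrak w}$.

For a finite-dimensional representation $M$ of $\mathbb Z$ and $a\in\{0,1\}$, the sum $\sum_\rho\dim H^a(\mathbb Z,M\otimes\mathbb C_\rho)$ is the number of Jordan blocks of $M$. Thus $\mathbf h^{p,q}$ is the number of Jordan blocks of
$$M_{p,q}\oplus M_{p,q-1}=\textstyle\bigwedge^p(\mathbb C_\alpha\oplus\bar{\mathfrak w})^*\otimes\bigwedge^q(\mathbb C\oplus\mathfrak w)^* .$$
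This number depends only on the unipotent part of the generator. Its unipotent parts on $\mathbb C_\alpha\oplus\bar{\mathfrak w}$ and on $\mathbb C\oplus\mathfrak w$ have the same Jordan type. Hence $\mathbf h^{p,q}=\mathbf h^{q,p}$. ∎

## 6. Examples and proof of Theorem E

For a commutative ring $A$, let $H(A)=A^3$ with the product
$$(x,y,c)(x',y',c')=(x+x',\,y+y',\,c+c'+2yx').$$
The group $H(\mathbb R)$ acts on $\mathbb C^2$ by
$$(z,\zeta)\mapsto(z+x+iy,\ \zeta+c+2yz+iy^2).\tag{10}$$
The action is simply transitive on each level set of $\operatorname{Im}\zeta-(\operatorname{Im}z)^2$.

### A non-abelian family satisfying (D)

Take OT data $(K,U)$, and let $u\in U$ act on $H(\mathcal O_K)$ by $(x,y,c)\mapsto(ux,uy,u^2c)$. As for OT manifolds, extend the embeddings $U\to\mathbb C^*$ to characters of $U\otimes\mathbb R=\mathbb R^s$, taking positive characters at the real places. Then $U\ltimes H(\mathcal O_K)$ is a lattice in
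$$G=\mathbb R^s\ltimes\big(H(\mathbb R)^s\times H(\mathbb C)^t\big).$$
This group acts holomorphically and simply transitively on $\mathbb D^s\times H(\mathbb C)^t$, where $\mathbb D=\{\operatorname{Im}\zeta>(\operatorname{Im}z)^2\}$ is biholomorphic to the ball in $\mathbb C^2$.

The roots on $\mathfrak n$ are nonzero and $\mathfrak n+J\mathfrak n=\mathfrak g$, so none has type $(1,0)$. Theorem C(2b) applies. Here the nilradical is non-abelian, and its orbits are not complex submanifolds.

### Proof of Theorem E(1)

Put $\tau_0=\log\frac{3+\sqrt5}2$. Choose a lattice $\Delta_0\subset\mathbb R^2$ invariant under $\operatorname{diag}(e^{\tau_0},e^{-\tau_0})$, and let $\Delta=\Delta_0+i\Delta_0\subset\mathbb C^2$. Take
$$G=H(\mathbb R)\times(\mathbb R\ltimes\mathbb C^2),\qquad\Gamma=H(\mathbb Z)\times(\tau_0\mathbb Z\ltimes\Delta),$$
where $\tau\in\mathbb R$ acts by $\operatorname{diag}(e^\tau,e^{-\tau})$. This group is completely solvable. It acts on $\mathbb C^4$, with coordinates $(z,\zeta,v_1,v_2)$, as follows. The factor $H(\mathbb R)$ acts by (10), the factor $\mathbb C^2$ translates $v$, and $\tau$ acts by
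$$(z,\zeta,v_1,v_2)\mapsto\Big(z,\ \zeta+\frac{i\tau}{2\pi m},\ e^\tau v_1,\ e^{-\tau}v_2\Big).$$
The action is holomorphic and simply transitive, so it defines a left-invariant complex structure $J_m$.

For $r\in\mathbb Z/2m$, put
$$\omega_r=\sum_{k\equiv r\ (2m)}\exp\Big(-\frac{\pi k^2}{2m}+2\pi ikz+2\pi im\zeta\Big)\,dv_1 .$$
These are $2m$ linearly independent holomorphic 1-forms. They are invariant under $\Delta$ and under $(1,0,0),(0,0,1)\in H(\mathbb Z)$. The element $(0,1,0)$ replaces the $k$-th term by the $(k+2m)$-th. The element $\tau$ multiplies the series by $e^{-\tau}$ and $dv_1$ by $e^\tau$. All the $\omega_r$ therefore descend to $X$, and $h^{1,0}(X,J_m)\ge2m$. ∎

In this example the factor $\mathbb R$ acts semisimply on the nilradical, and the only root of type $(1,0)$ is zero.

### Proof of Theorem E(2)

Let $G=\mathbb C\times(\mathbb C\ltimes\mathbb C^2)$, with coordinates $(\zeta;z,v_1,v_2)$, where $z$ acts by $\operatorname{diag}(e^z,e^{-z})$. Put
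$$\Lambda_0=\tau_0\mathbb Z+2\pi i\mathbb Z,\qquad\Gamma=\mathbb Z[i]\times(\Lambda_0\ltimes\Delta),\qquad N=\mathbb C^2.$$
The roots on $\mathfrak n$ are $\pm dz$ and $\pm d\bar z$. Define $J$ by the global holomorphic coordinates
$$z,\quad\bar v_1,\quad\bar v_2,\quad\kappa=\zeta+e^{-z}v_1+e^zv_2 .$$
Left translation by $(\zeta_0;z_0,v^0)$ is complex affine in the first three coordinates. It adds $\zeta_0+e^{-z-z_0}v_1^0+e^{z+z_0}v_2^0$ to $\kappa$. So $J$ is left-invariant.

The coordinate $z$ gives a holomorphic submersion $\pi:X\to C=\mathbb C/\Lambda_0$. Its fibres $X_z$ are complex 3-tori, with linear coordinates $\kappa,\bar v_1,\bar v_2$.

Let $L=L_\rho$ with $\rho=e^{c\zeta}$, where $c\in\mathbb C^*$. A flat line bundle on a complex torus is holomorphically trivial exactly when its character is the exponential of a complex linear form. Otherwise it has no cohomology. Hence $L|_{X_z}$ is trivial exactly when, for some $a,b_1,b_2$, the function
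$$a\kappa+b_1\bar v_1+b_2\bar v_2-c\zeta$$
takes values in $2\pi i\mathbb Z$ on $\mathbb Z[i]\times\Delta$. This forces $a=c$. The remaining condition is that $(ce^{-z},ce^z)$ lie in the lattice
$$\Pi=\{(p_1,p_2)\in\mathbb C^2:\ \operatorname{Im}(p_1v_1+p_2v_2)\in\pi\mathbb Z\text{ for all }v\in\Delta\}.$$

Choose $c$ so that $c^2=p_1p_2\neq0$ for some point of $\Pi$. The set of $z$ for which $L|_{X_z}$ is trivial is then nonempty and countable. The top direct image $R^3\pi_*L$ is coherent and commutes with base change. It is therefore nonzero with finite support.

The Leray spectral sequence degenerates over a curve, so $H^3(X,L\otimes\pi^*P)\ne0$ for every $P\in\operatorname{Pic}^0C$. These bundles belong to $\mathcal L$. They are pairwise non-isomorphic, because $\pi_*\mathcal O_X=\mathcal O_C$. Hence $\mathbf h^{0,3}=\infty$. ∎
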